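\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}

\title{\Large\bf First order Mean Field Games in the Heisenberg group:\\
a proof without approximation}
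\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mannucci, Marchi and Tchou that first
order Mean Field Games in the Heisenberg group have a weak solution with bounded
density which is also a mild solution. The original proof passes through three
nested approximations of the system. Ours uses none: the density is bounded by
computing a Jacobian along the optimal trajectories. We also obtain that almost
every agent has a unique optimal trajectory, and that the population is the image
of the initial one under the resulting flow. The argument applies to all $C^2$
vector fields with bounded first and second derivatives.
\end{abstract}

\section{Introduction}

This paper concerns deterministic Mean Field Games (MFG) in the Heisenberg group
$\mathbb H^1\simeq\R^3$. MFG were introduced by Lasry and Lions \cite{LL} and by
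Huang, Malham\'e and Caines \cite{HMC} to describe equilibria among a continuum
of agents. The system under study is
\begin{equation}\label{MFG}
\left\{\begin{array}{lll}
(i)&-\partial_tu+H(x,Du)=F[m(t)](x)&\text{in }\R^3\times(0,T),\\
(ii)&\partial_tm-\diver\big(m\,\partial_pH(x,Du)\big)=0&\text{in }\R^3\times(0,T),\\
(iii)&m(0)=m_0,\quad u(\cdot,T)=G[m(T)]&\text{in }\R^3,
\end{array}\right.
\end{equation}
where
\begin{equation}\label{H}
H(x,p)=\tfrac12|B(x)^Tp|^2,\qquad
B(x)=\begin{pmatrix}1&0\\0&1\\-x_2&x_1\end{pmatrix}.
\end{equation}
An agent moves according to $\gamma'=B(\gamma)\alpha$ and pays
$\frac12|\alpha|^2+F$ per unit time, plus $G$ at the final time. The matrix
$BB^T$ is singular at every point, so $H$ is not coercive, and the drift
\begin{equation}\label{Hp}
\partial_pH=BB^Tp=\big(p_1-x_2p_3,\ p_2+x_1p_3,\
x_1p_2-x_2p_1+(x_1^2+x_2^2)p_3\big)
\end{equation}
grows quadratically in $x$.

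Mannucci, Marchi and Tchou \cite[Theorem 2.1]{MMT} proved that \eqref{MFG} has a
weak solution with bounded density, and that it is a mild solution in the sense
of Cannarsa and Capuani \cite{CC}. They complete $B$ to an invertible matrix, add
a viscosity term and truncate the coefficients. They then derive parabolic and
stochastic estimates, remove the three approximations, and recover the
trajectories by the superposition principle and an optimal synthesis. Other
noncoercive systems are treated in \cite{AMMT,MMMT}, and periodic data on
$\mathbb H^1$ in \cite{CMMT}. Under different assumptions, solutions have also
been built as limits of numerical schemes \cite{GS,CCS}.

Our aim is to prove the same theorem directly. We follow the plan that is
classical for $H=\frac12|p|^2$ (see \cite{C}): push $m_0$ forward along the
optimal trajectories and look for a fixed point, which we take among measures on
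curves as in \cite{CC}. The degeneracy of $BB^T$ raises two questions.

The first is whether the optimal trajectory is unique for a.e.\ starting point.
This is left open in \cite{MMT}, where it is the reason for completing $B$. It is
true that the velocity of an agent does not determine its costate. However, the
costate is a supergradient of $u$ in all three Euclidean directions, by a
classical sensitivity relation (see \cite[Chapter 7]{CS}) which we reprove. It is
therefore determined wherever $Du$ exists, and uniqueness follows.

The second, and main, question is how to bound the density. For $H=\frac12|p|^2$,
semiconcavity of $u$ prevents two optimal trajectories from approaching each other
too fast \cite{C}; see \cite{GV} for uniformly convex Hamiltonians. In our case an
upper bound on $D^2u$ does not bound the quadratic form of $BB^TD^2u$ from above.
It does bound its trace, a fact used in \cite{MMT} for the viscous equation. We
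exploit this fact without regularizing $u$. When the extremals are labelled by
their \emph{final} point, they form a $C^1$ family, whatever the singularities of
$u$. At each density point of the set of optimal labels we can differentiate the
semiconcavity inequality with respect to the label. Liouville's formula then
controls the Jacobian, and the area formula bounds the density. This is
Lemma~\ref{key}.

Its ingredients have a history. Labelling extremals by their final point is the
method of characteristics \cite{CS}; Bressan and Nguyen \cite{BN} use this map and
its Jacobian to study generic control-affine problems and games. Estimating a
Jacobian on a contact set and applying the area formula is the
Alexandrov--Bakelman--Pucci method. Jacobian estimates along geodesics give
density bounds in optimal transport \cite{CMS}; see \cite{FJ,BKS} for the
Heisenberg group. Our contribution is to combine these ideas into an estimate that
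needs no nondegeneracy of $B$ and replaces all the approximations.

Section~\ref{sec:prel} contains the definitions and the main theorem.
Section~\ref{sec:oc} deals with a single agent and Section~\ref{sec:ce} with the
continuity equation. The theorem is proved in Section~\ref{sec:proof}.
Section~\ref{sec:gen}, which that proof does not use, treats general vector fields
and arbitrary weak solutions.

\section{Preliminaries and main result}\label{sec:prel}

\subsection{Notation and standard tools}

We write $\hat x=(x_1,x_2)$ for $x\in\R^3$, and $X_1,X_2$ for the columns of $B$.
The symbols $D$, $D^2$ denote Euclidean derivatives in space, and
$D_\cH u=B^TDu$ is the horizontal gradient. The Lebesgue measure of $E$ is $|E|$.
We denote by $\cP(X)$ the Borel probability measures on $X$, by $\phi\#\eta$ the
image of $\eta$ under $\phi$, and by $\cP_1(\R^3)$ the probability measures with
finite first moment, with the Kantorovich distance $\mathbf d_1$. The space
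$\Gamma$ of absolutely continuous curves $[0,T]\to\R^3$ carries the uniform
distance, and $e_t(\gamma)=\gamma(t)$.

Besides the theorems of Rademacher and of Lebesgue on density points, we use three
textbook results.
\begin{itemize}
\item \emph{Dependence on data} \cite[Chapter V]{Ha}. Let $V(y,s)$ and $D_yV$ be
continuous on $\R^N\times[0,T]$. A solution of $y'=V(y,s)$ is determined by its
value at one time. The values $y(T)$ for which it exists on $[0,T]$ form an open
set. On this set it is a $C^1$ function of $y(T)$, and its derivative solves the
linearized equation.
\item \emph{Area formula} \cite[Section 3.3]{EG}. If $\Phi$ is a $C^1$ map into
$\R^n$ defined near a compact set $A\subset\R^n$, then
$\int_A|\det D\Phi|\,dz=\int_{\R^n}\card(A\cap\Phi^{-1}(y))\,dy$.
\item \emph{Schauder--Tychonoff theorem}. A continuous map from a nonempty compact
convex subset of a Hausdorff locally convex space into itself has a fixed point.
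\end{itemize}

\subsection{Assumptions, notions of solution and main theorem}

The assumptions are those of \cite{MMT}. Here
$\|\phi\|_{C^2}=\sup_{\R^3}(|\phi|+|D\phi|+|D^2\phi|)$.
\begin{itemize}
\item[(H1)] $F,G:\cP_1(\R^3)\times\R^3\to\R$ are continuous.
\item[(H2)] $m\mapsto F[m]$ is Lipschitz from $\cP_1(\R^3)$ to $C^2(\R^3)$, and
$\|F[m]\|_{C^2},\|G[m]\|_{C^2}\le C_0$ for all $m$.
\item[(H3)] $m_0$ is a continuous probability density with compact support $K$.
\end{itemize}

Given functions $f(x,t)$ and $g(x)$, a point $(x,t)$ and a control
$\alpha\in L^2(t,T;\R^2)$, let $\gamma$ solve $\gamma'=B(\gamma)\alpha$,
$\gamma(t)=x$. The cost and the value function are
\begin{equation}\label{value}
J_{x,t}(\alpha)=\int_t^T\Big[\tfrac12|\alpha(s)|^2+f(\gamma(s),s)\Big]ds
+g(\gamma(T)),\qquad u(x,t)=\inf_\alpha J_{x,t}(\alpha).
\end{equation}
If $\alpha$ attains the infimum, we call $\alpha$ and $\gamma$ \emph{optimal}. The
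\emph{costs induced by} $m\in C([0,T];\cP_1(\R^3))$ are $f(x,t)=F[m(t)](x)$ and
$g=G[m(T)]$.

\begin{definition}\label{weak}
A pair $(u,m)$ satisfying \eqref{MFG}-(iii) is a \emph{weak solution} if
\begin{itemize}
\item[1)] $u$ is locally Lipschitz on $\R^3\times[0,T]$, and $u$ and $Du$ are
bounded;
\item[2)] $m\in C([0,T];\cP_1(\R^3))$, each $m(t)$ has a density $m(\cdot,t)$, and
$(x,t)\mapsto m(x,t)$ is bounded;
\item[3)] \eqref{MFG}-(i) holds in the viscosity sense;
\item[4)] \eqref{MFG}-(ii) holds in the sense of distributions.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:lip}
Condition 1) is written in \cite{MMT} as $u\in W^{1,\infty}(\R^3\times[0,T])$.
What is proved there is 1), with $|\partial_tu|\le C(1+|\hat x|^2)$, and we prove
the same. A global bound on $\partial_tu$ is false under (H1)--(H3). Indeed, take
$F=0$ and $G=\sin x_3$. If $u$ were globally Lipschitz, then \eqref{MFG}-(i),
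which would hold a.e., would make $D_\cH u$ bounded. Letting $t\to T$ in the sense
of distributions, $D_\cH G=(-x_2,x_1)\cos x_3$ would be bounded, which it is not.
Remark~\ref{rem:global} gives a condition under which the global bound holds.
\end{remark}

\begin{definition}\label{mild}
A pair $(u,m)\in C(\R^3\times[0,T])\times C([0,T];\cP_1(\R^3))$ with $m(0)=m_0$ is
a \emph{mild solution} if, for the costs induced by $m$,
\begin{itemize}
\item[1)] $u$ is the value function \eqref{value};
\item[2)] $m(t)=e_t\#\eta$ for all $t$, for some $\eta\in\cP(\Gamma)$ whose
support consists of optimal trajectories on $[0,T]$.
\end{itemize}
Such an $\eta$ is called an \emph{MFG equilibrium} for $m_0$.
\end{definition}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}. Then
\begin{itemize}
\item[i)] system \eqref{MFG} admits a weak solution $(u,m)$, with
$|\partial_tu|\le C(1+|\hat x|^2)$;
\item[ii)] this pair is a mild solution;
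\item[iii)] for a.e.\ $x$ there is exactly one optimal trajectory $\gamma_x$ from
$(x,0)$, and $m(t)$ is the image of $m_0$ under $x\mapsto\gamma_x(t)$ for every
$t$.
\end{itemize}
\end{theorem}

Parts i) and ii) are \cite[Theorem 2.1]{MMT}. Part iii) comes with our proof.

\section{The optimal control problem}\label{sec:oc}

In this section and the next, $u$ is the value function \eqref{value} for fixed
costs satisfying the following hypothesis. By (H2), all induced costs satisfy it.

\begin{hypothesis}\label{hyp}
The functions $f,Df,D^2f$ are continuous on $\R^3\times[0,T]$, $g\in C^2(\R^3)$,
and $\|f(\cdot,t)\|_{C^2},\|g\|_{C^2}\le C_0$ for all $t$.
\end{hypothesis}

Comparison with the zero control gives $|u|\le C_0(T+1)$. It also shows that
$J_{x,t}(\alpha)\le J_{x,t}(0)$ implies $\|\alpha\|_2\le M:=2\sqrt{C_0(T+1)}$. The
trajectory from $(x,t)$ with control $\alpha$ is
\begin{equation}\label{explicit}
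\gamma=\big(x_1+\xi_1,\ x_2+\xi_2,\ x_3+\xi_3+x_1\xi_2-x_2\xi_1\big),
\end{equation}
where $\xi_i(s)=\int_t^s\alpha_i$ for $i=1,2$ and
$\xi_3(s)=\int_t^s(\xi_1\alpha_2-\xi_2\alpha_1)$. This formula has two
consequences.
\begin{itemize}
\item[(P1)] \emph{If $\|\alpha\|_2\le M$, then $x\mapsto J_{x,t}(\alpha)$ is
$C^2$, with gradient and Hessian bounded by $L:=C_0(T+1)(1+M\sqrt T)^2$.} Indeed,
$x\mapsto\gamma(s)$ is affine, with linear part of norm at most $1+M\sqrt T$.
\item[(P2)] \emph{If $x_n\to x$ and $\alpha_n\rightharpoonup\alpha$ in $L^2$, the
trajectories converge uniformly.} Indeed, primitives of a weakly convergent
sequence in $L^2$ converge uniformly. Apply this first to $\xi_1,\xi_2$ and then
to $\xi_3$.
\end{itemize}
By (P1), $u(\cdot,t)$ is $L$-Lipschitz, hence differentiable a.e., for every $t$.
By (P2), $J_{x,t}$ is sequentially weakly lower semicontinuous, so optimal controls
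exist. Concatenating controls gives the dynamic programming principle: for every
$\alpha$ and $s\in[t,T]$,
\begin{equation}\label{DPP}
u(x,t)\le\int_t^s\Big[\tfrac12|\alpha|^2+f(\gamma,\tau)\Big]d\tau+u(\gamma(s),s).
\end{equation}
If $\alpha$ is optimal, equality holds and $\alpha|_{[s,T]}$ is optimal from
$(\gamma(s),s)$.

\subsection{Necessary conditions, uniqueness and stability}

\begin{lemma}\label{PMP}
Let $\gamma$ be optimal from $(x,t)$, with control $\alpha$. There is an arc $p$,
the costate, such that $\alpha=-B(\gamma)^Tp$ and $(\gamma,p)$ is a $C^1$ solution
of
\begin{equation}\label{ham}
\gamma'=-\partial_pH(\gamma,p),\qquad p'=\partial_xH(\gamma,p)-Df(\gamma,s)
\end{equation}
on $[t,T]$ with $p(T)=Dg(\gamma(T))$. Moreover $|p|\le L$ and, for all $y\in\R^3$
and $s\in[t,T]$,
\begin{equation}\label{super}
u(y,s)\le u(\gamma(s),s)+p(s)\cdot(y-\gamma(s))+\tfrac L2|y-\gamma(s)|^2.
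\end{equation}
\end{lemma}

\begin{proof}
Put $N=\sum_i\alpha_iDX_i(\gamma)$ and let $p$ solve the linear problem
$p'=-N^Tp-Df(\gamma,s)$, $p(T)=Dg(\gamma(T))$. The derivative $\zeta$ of the
trajectory with respect to $(x,\alpha)$ in a direction $(h,\beta)$ solves
$\zeta'=N\zeta+B(\gamma)\beta$, $\zeta(t)=h$. Hence
$(p\cdot\zeta)'=B(\gamma)^Tp\cdot\beta-Df\cdot\zeta$, and the derivative of the
cost in that direction is
\begin{equation}\label{var}
\int_t^T(\alpha\cdot\beta+Df\cdot\zeta)\,ds+p(T)\cdot\zeta(T)
=p(t)\cdot h+\int_t^T\big(\alpha+B(\gamma)^Tp\big)\cdot\beta\,ds.
\end{equation}
By optimality this vanishes when $h=0$, so $\alpha=-B(\gamma)^Tp$. Inserting this
in the equations for $\gamma$ and $p$ gives \eqref{ham}.

Formula \eqref{var} on $[s,T]$, with $\beta=0$, shows that
$y\mapsto J_{y,s}(\alpha|_{[s,T]})$ has gradient $p(s)$ at $\gamma(s)$. This
function lies above $u(\cdot,s)$ and equals it at $\gamma(s)$. So (P1) and
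Taylor's formula give $|p(s)|\le L$ and \eqref{super}.
\end{proof}

\begin{corollary}\label{unique}
Let $s\in[0,T]$ and let $u(\cdot,s)$ be differentiable at $y$. Among all optimal
trajectories on $[0,T]$, at most one satisfies $\gamma(s)=y$. Its costate
satisfies $p(s)=Du(y,s)$.
\end{corollary}

\begin{proof}
Inequality \eqref{super} forces $p(s)=Du(y,s)$, and a solution of \eqref{ham} is
determined by its value at time $s$.
\end{proof}

Since $|B(x)|^2\le1+|\hat x|^2$ in operator norm and
$|\hat\gamma|\le|\hat x|+M\sqrt T$, Lemma~\ref{PMP} gives
\begin{equation}\label{speed}
|\alpha(s)|^2+|\gamma'(s)|\le C(1+|\hat x|^2),\qquad C=C(C_0,T),
\end{equation}
along every optimal trajectory from $(x,t)$. Let $\cO=\cO(f,g)$ be the set of
optimal trajectories on $[0,T]$ that start in $K$. By \eqref{speed} there is
$R=R(C_0,T,K)$ such that
\[
\cO\subset\Gamma_R:=\{\gamma\in\Gamma:\ |\gamma|\le R,\ |\gamma'|\le R
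\text{ a.e.}\}.
\]
The set $\Gamma_R$ is compact by the Arzel\`a--Ascoli theorem.

\begin{lemma}\label{stable}
Let $(f_n,g_n)$ satisfy Hypothesis~\ref{hyp} and converge pointwise to $(f,g)$. If
$\gamma_n\in\cO(f_n,g_n)$ and $\gamma_n\to\gamma$ uniformly, then
$\gamma\in\cO(f,g)$. In particular, $\cO$ is compact.
\end{lemma}

\begin{proof}
Put $x_n=\gamma_n(0)$ and $x=\gamma(0)\in K$. Along a subsequence, the optimal
controls $\alpha_n$ converge weakly to some $\alpha$, whose trajectory is $\gamma$
by (P2). Let $J^n$ be the cost for $(f_n,g_n)$. These functions are uniformly
bounded and uniformly Lipschitz in space, so dominated convergence gives, for every
control $\beta$,
\[
J_{x,0}(\alpha)\le\liminf_nJ^n_{x_n,0}(\alpha_n)\le\lim_nJ^n_{x_n,0}(\beta)
=J_{x,0}(\beta).\qedhere
\]
\end{proof}

\subsection{The Hamilton--Jacobi equation}

\begin{lemma}\label{HJ}
The value function satisfies condition 1) of Definition~\ref{weak} and
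$|\partial_tu|\le C(1+|\hat x|^2)$. It is a viscosity solution of
\begin{equation}\label{HJeq}
-\partial_tu+H(x,Du)=f\quad\text{in }\R^3\times(0,T),\qquad u(\cdot,T)=g.
\end{equation}
\end{lemma}

\begin{proof}
We know that $u$ is bounded and $L$-Lipschitz in $x$, and $u(\cdot,T)=g$ by
definition. If $\gamma$ is optimal from $(x,t)$ and $s>t$, then \eqref{speed} and
equality in \eqref{DPP} give
\[
|u(x,t)-u(x,s)|\le|u(x,t)-u(\gamma(s),s)|+L|\gamma(s)-x|\le C(1+|\hat x|^2)(s-t).
\]
The rest is the usual argument \cite{BCD}. Let $\varphi\in C^1$. If $u-\varphi$
has a local maximum at $(x,t)$, use \eqref{DPP} with a constant control $a$,
divide by $s-t$ and let $s\downarrow t$. This gives
\[
-\partial_t\varphi-a\cdot B^TD\varphi-\tfrac12|a|^2\le f\quad\text{at }(x,t),
\text{ for every }a\in\R^2.
\]
At a local minimum, an optimal control $\alpha$, which is continuous by
Lemma~\ref{PMP}, gives the reverse inequality for $a=\alpha(t)$. Both viscosity
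inequalities follow, since $H(x,p)=\max_a(-a\cdot B(x)^Tp-\frac12|a|^2)$.
\end{proof}

\begin{remark}\label{rem:global}
If $D_\cH f$ and $D_\cH g$ are bounded, then $u\in W^{1,\infty}(\R^3\times[0,T])$.
Indeed, along \eqref{ham} the function $H(\gamma,p)=\frac12|\alpha|^2$ has
derivative $\alpha\cdot D_\cH f$. Hence
$|D_\cH u(x,t)|=|\alpha(t)|\le\|D_\cH g\|_\infty+T\|D_\cH f\|_\infty$ a.e., and
\eqref{HJeq} bounds $\partial_tu$.
\end{remark}

\section{The continuity equation}\label{sec:ce}

We now show that a population moving along optimal trajectories keeps a bounded
density and solves the continuity equation. Put $\Lambda=L(2+R^2)$.

\begin{theorem}\label{CE}
Let $\eta\in\cP(\Gamma)$ satisfy $\eta(\cO)=1$ and $e_0\#\eta=m_0$. For every
$t\in[0,T]$, the measure $m(t)=e_t\#\eta$ has a density bounded by
$e^{\Lambda t}\|m_0\|_\infty$. Moreover, $m$ solves \eqref{MFG}-(ii) in the sense
of distributions.
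\end{theorem}

The proof rests on the following estimate.

\begin{lemma}\label{key}
For every $t\in[0,T]$ and every compact set $E\subset\R^3$,
\[
\big|\{\gamma(0):\ \gamma\in\cO,\ \gamma(t)\in E\}\big|\le e^{\Lambda t}|E|.
\]
\end{lemma}

\begin{proof}
Let $s\mapsto(\Phi_s(z),\Pi_s(z))$ be the solution of \eqref{ham} equal to
$(z,Dg(z))$ at $s=T$, and let $Z$ be the compact set $e_T(\cO)$. By
Lemma~\ref{PMP}, the elements of $\cO$ are exactly the curves $s\mapsto\Phi_s(z)$
with $z\in Z$, and their costates are $\Pi_s(z)$. Hence $\Phi_s$ and $\Pi_s$ are
defined for all $s\in[0,T]$, and are $C^1$, on an open neighbourhood of $Z$.

\emph{Step 1: differentiating \eqref{super}.} Let $z,z'\in Z$. Write \eqref{super}
for each of the two trajectories, with $y$ on the other, and add:
\begin{equation}\label{mono}
\big(\Pi_s(z')-\Pi_s(z)\big)\cdot\big(\Phi_s(z')-\Phi_s(z)\big)
\le L|\Phi_s(z')-\Phi_s(z)|^2.
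\end{equation}
Fix a density point $z$ of $Z$ and put $Y(s)=D\Phi_s(z)$, $Q(s)=D\Pi_s(z)$. For
each $v\in\R^3$ we have $\dist(z+rv,Z)=o(r)$ as $r\downarrow0$. Otherwise, for some
$\delta>0$ and arbitrarily small $r$, the ball of centre $z+rv$ and radius
$\delta r$ would miss $Z$, and $z$ would not be a density point. We may thus take
$z'=z+rv+o(r)$ in \eqref{mono}. Dividing by $r^2$ and letting $r\downarrow0$, we
get
\begin{equation}\label{QY}
Q(s)v\cdot Y(s)v\le L|Y(s)v|^2\qquad\text{for all }v\in\R^3,\ s\in[0,T].
\end{equation}

\emph{Step 2: the Jacobian.} Linearizing the first equation of \eqref{ham} gives
\[
Y'=-(D_x\partial_pH)\,Y-BB^TQ,
\]
with coefficients evaluated at $(\Phi_s(z),\Pi_s(z))$. The matrix
$D_x\partial_pH$ has zero trace, because the $i$-th component of \eqref{Hp} does
not depend on $x_i$. Wherever $Y$ is invertible, Liouville's formula and
\eqref{QY} with $v=Y^{-1}X_i$ yield
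\[
\frac d{ds}\log|\det Y|=\tr(Y'Y^{-1})=-\sum_{i=1}^2X_i\cdot QY^{-1}X_i
\ge-L\sum_{i=1}^2|X_i|^2\ge-\Lambda.
\]
Suppose $\det Y(0)\ne0$. Then $|\det Y(s)|\ge e^{-\Lambda s}|\det Y(0)|$ up to the
first zero of $\det Y$, so by continuity there is no such zero. If $\det Y(0)=0$,
the same inequality is trivial. Since almost every point of $Z$ is a density point,
\begin{equation}\label{jac}
|\det D\Phi_0|\le e^{\Lambda t}|\det D\Phi_t|\qquad\text{a.e.\ in }Z.
\end{equation}

\emph{Step 3: the area formula.} The set in the statement is $\Phi_0(A)$, where
$A=\{z\in Z:\Phi_t(z)\in E\}$ is compact. By Corollary~\ref{unique}, almost every
$y\in E$ has at most one preimage in $A$ under $\Phi_t$. Using the area formula
twice, and \eqref{jac} in between,
\[
|\Phi_0(A)|\le\int_A|\det D\Phi_0|\,dz\le e^{\Lambda t}\int_A|\det D\Phi_t|\,dz
\le e^{\Lambda t}|E|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CE}]
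Let $E$ be compact and let $S$ be the set estimated in Lemma~\ref{key}. Then
\[
m(t)(E)=\eta\{\gamma\in\cO:\gamma(t)\in E\}\le\eta\{\gamma:\gamma(0)\in S\}
=\int_Sm_0\,dx\le e^{\Lambda t}\|m_0\|_\infty|E|.
\]
By inner regularity this holds for all Borel sets, which is the density bound.

In particular, for each $t$, the function $u(\cdot,t)$ is differentiable at
$\gamma(t)$ for $\eta$-a.e.\ $\gamma$. For such $\gamma$, Corollary~\ref{unique}
gives $\gamma'(t)=-\partial_pH(\gamma(t),Du(\gamma(t),t))$. Since $|\gamma'|\le R$,
Fubini's theorem gives, for every $\varphi\in C_c^\infty(\R^3\times(0,T))$,
\[
0=\int_\cO\int_0^T\frac d{dt}\varphi(\gamma(t),t)\,dt\,d\eta
=\int_0^T\!\!\int_{\R^3}\big(\partial_t\varphi-D\varphi\cdot\partial_pH(x,Du)\big)
\,dm(t)\,dt.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

The set $\cP(\Gamma_R)$ is convex, compact and metrizable in the weak-$*$ topology
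of $C(\Gamma_R)^*$. For $\eta\in\cP(\Gamma_R)$, the curve $t\mapsto e_t\#\eta$ is
$R$-Lipschitz for $\mathbf d_1$. Let $u_\eta$ and $\cO_\eta\subset\Gamma_R$ be the
value function and the set $\cO$ for the costs it induces. Let $K_\eta$ be the
Borel set of points of $K$ where $u_\eta(\cdot,0)$ is differentiable; it has full
$m_0$-measure. By Corollary~\ref{unique}, each $x\in K_\eta$ is the starting point
of exactly one $\gamma_x^\eta\in\cO_\eta$. We claim that
\begin{equation}\label{conv}
\eta_n\to\eta,\quad\gamma_n\in\cO_{\eta_n},\quad\gamma_n(0)\to x\in K_\eta
\qquad\Longrightarrow\qquad\gamma_n\to\gamma_x^\eta.
\end{equation}
Indeed, for each $t$ the measures $e_t\#\eta_n$ converge weakly to $e_t\#\eta$ and
are supported in a fixed ball, so they converge for $\mathbf d_1$. By (H1) the
induced costs converge pointwise. By Lemma~\ref{stable}, every limit point of
$(\gamma_n)$ in the compact set $\Gamma_R$ lies in $\cO_\eta$. It starts at $x$,
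so it is $\gamma_x^\eta$.

Taking $\eta_n=\eta$ in \eqref{conv} shows that $x\mapsto\gamma_x^\eta$ is
continuous on $K_\eta$. We can therefore define
\[
\cT:\cP(\Gamma_R)\to\cP(\Gamma_R),\qquad\cT(\eta)=(x\mapsto\gamma_x^\eta)\#m_0.
\]
If $\eta_n\to\eta$, then \eqref{conv} gives $\gamma_x^{\eta_n}\to\gamma_x^\eta$
for every $x\in K_\eta\cap\bigcap_nK_{\eta_n}$. So $\cT$ is continuous, by
dominated convergence, and it has a fixed point $\eta$ by the Schauder--Tychonoff
theorem.

Set $u=u_\eta$ and $m(t)=e_t\#\eta$. Then $m(0)=m_0$ and $\eta(\cO_\eta)=1$.
Lemma~\ref{HJ} and Theorem~\ref{CE} show that $(u,m)$ is a weak solution, which
proves i). Since $\cO_\eta$ is closed, it contains $\supp\eta$, which proves ii).
Finally, iii) follows from Corollary~\ref{unique} and $\eta=\cT(\eta)$.\qed

\section{Generalizations}\label{sec:gen}

\subsection{Other families of vector fields}

The next statement contains \cite[Corollary 6.1]{MMT}. It requires no triangular
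structure, no bounded rows and no rank condition.

\begin{corollary}
Let $B\in C^2(\R^n;\R^{n\times k})$ have bounded first and second derivatives, and
let $H(x,p)=\frac12|B(x)^Tp|^2$. Assume {\rm(H1)--(H3)} on $\R^n$. Then
Theorem~\ref{main} holds, with $|x|$ in place of $|\hat x|$.
\end{corollary}

\begin{proof}
The form of $B$ was used only in (P1), (P2), \eqref{speed} and Step 2 of
Lemma~\ref{key}.

Let $\|\alpha\|_2\le M$. Gronwall's lemma, applied to $\gamma'=B(\gamma)\alpha$
and to its first two derivatives in $x$, gives $|\gamma|\le C(1+|x|)$ and
$|D_x\gamma|+|D_x^2\gamma|\le C$. This yields (P1), with a different $L$. Together
with $|B(x)|\le C(1+|x|)$, it also yields \eqref{speed}.

In (P2), the trajectories are bounded in $C^{1/2}$. Every uniform limit point
solves $\gamma(s)=x+\int_t^sB(\gamma)\alpha$, and this equation has only one
solution.

In Step 2, $\tr D_x\partial_pH$ need not vanish. It suffices to let $\Lambda$ be
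the maximum of $|\tr D_x\partial_pH(x,p)|+L\sum_{i=1}^k|X_i(x)|^2$ over $|x|\le R$,
$|p|\le L$.
\end{proof}

\subsection{Arbitrary weak solutions}

We return to $\mathbb H^1$. A remark following the main theorem of \cite{MMT}
states that every weak solution is mild. For completeness we prove this too. As in
\cite{MMT}, we use the superposition principle, here in the form of
\cite[Theorem 3.4]{AC}: \emph{let $b$ be a Borel vector field and let
$(\mu_t)_{t\in[0,T]}$ be a weakly continuous family of probability measures solving
$\partial_t\mu+\diver(b\mu)=0$, with
$\int_0^T\!\int|b|(1+|x|)^{-1}d\mu_t\,dt<\infty$. Then $\mu_t=e_t\#\eta$ for all
$t$, for some probability measure $\eta$ concentrated on absolutely continuous
integral curves of $b$.}

\begin{proposition}
Under {\rm(H1)--(H3)}, every weak solution $(u,m)$ of \eqref{MFG} is mild.
\end{proposition}

\begin{proof}
Let $f,g$ be the costs induced by $m$. We first show that $u$ is their value
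function. By Lemma~\ref{HJ}, it suffices to prove $u_1\le u_2$ for any two
viscosity solutions of \eqref{HJeq} satisfying condition 1) of
Definition~\ref{weak}. Let $\psi=\log(1+|\hat x|^4+x_3^2)$. Then
$|D_\cH\psi|\le4|\hat x|(1+|\hat x|^4)^{-1/2}$, while
$|D_\cH u_1|\le C(1+|\hat x|)$. So there is $\kappa\geq0$ such that
$H(x,Du_1-\delta D\psi)\le H(x,Du_1)+\kappa\delta$ for all $\delta\in(0,1]$, and
\[
w=u_1-\delta\big[\psi+(\kappa+1)(T-t)+1/t\big]\quad\text{satisfies}\quad
-\partial_tw+H(x,Dw)\le f-\delta\ \text{ a.e.}
\]
Suppose $u_1>u_2$ somewhere. For small $\delta$, the function $w-u_2$ has a
positive maximum, and all its maximum points lie in an open set
$U\Subset\R^3\times(0,T)$. Let $\tilde w$ be a sufficiently fine mollification of
$w$. Then $u_2-\tilde w$ has a local minimum in $U$. Also
$-\partial_t\tilde w+H(x,D\tilde w)\le f-\delta/2$ in $U$, by Jensen's inequality
and the uniform continuity of $H$ and $f$ on compact sets. This is impossible,
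since $u_2$ is a supersolution.

Now put $b=-BB^TDu$, with $b=0$ where $Du$ does not exist. Since
$|b|\le C(1+|x|)^2$ and the first moments of $m(t)$ are bounded, the superposition
principle gives $\eta$ with $m(t)=e_t\#\eta$. As $m$ has a density, for
$\eta$-a.e.\ $\gamma$ the function $u$ is differentiable at $(\gamma(t),t)$ for
a.e.\ $t$, and \eqref{HJeq} holds at those points. Such a curve has the bounded
control $\alpha(t)=-D_\cH u(\gamma(t),t)$, and
\[
\frac d{dt}u(\gamma(t),t)=\partial_tu-|\alpha|^2=-\tfrac12|\alpha|^2-f(\gamma(t),t)
\qquad\text{for a.e.\ }t.
\]
Integration gives $u(\gamma(0),0)=J_{\gamma(0),0}(\alpha)$. Hence $\eta(\cO)=1$,
and $\supp\eta\subset\cO$ because $\cO$ is closed.
\end{proof}

\end{document}
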